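\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Cp}{\CC_p}
\newcommand{\Cv}{\CC_v}
\newcommand{\Fat}{{\mathcal F}}
\newcommand{\Jul}{{\mathcal J}}
\newcommand{\Dbar}{\overline{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Empty Fatou Sets and Tame Wandering Domains]{Empty Fatou Sets and Tame Wandering Domains in Non-Archimedean Transcendental Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of B\'ezivin by constructing an entire function
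on $\Cp$ with empty Fatou set. A single power series with rational
coefficients, of arbitrarily slow growth, serves for every prime $p$
and for $\CC$. An algebraically closed complete non-archimedean field
admits such a function if and only if it has a countable dense subset.
We also answer a question of Esparza-Amador and Kiwi by constructing
tame entire functions with oscillating wandering domains.
\end{abstract}

\maketitle

An {\em entire function} on a complete valued field is a power series
$f$ which converges at every point of the field; it is
{\em transcendental} if it is not a polynomial. We write $f^n$ for the
$n$-th iterate of $f$. The {\em Fatou set} $\Fat$ of $f$ is the largest
open set on which the family $\{f^n\}$ is equicontinuous for the
spherical metric, and the {\em Julia set} $\Jul$ is its complement.
Over the complex numbers, the Fatou set can be empty. Baker \cite{Bak}
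gave the first example, Misiurewicz \cite{Mis} proved that $e^z$ is
another, and Bergweiler and Eremenko \cite{BE} found examples of
arbitrarily slow growth.

This paper concerns the non-archimedean theory, which was begun by
B\'ezivin \cite{Bez}. The following notation is used throughout.
\begin{tabbing}
$\Dbar_r(a)$ \= \hspace{0.6in} \= \kill
$K$ \> \> an algebraically closed field, complete for a nontrivial\\
    \> \> non-archimedean absolute value $|\cdot|$ \\
$E$ \> \> either such a field $K$, or $\CC$ with its usual absolute value \\
$\Cv$ \> \> for a place $v$ of $\QQ$, the completion of an algebraic\\
    \> \> closure of $\QQ_v$ (thus $\Cp$ or $\CC$) \\
$D_r(a)$ \> \> the open disk of radius $r>0$ about $a$ \\
$\Dbar_r(a)$ \> \> the closed disk of radius $r>0$ about $a$
\end{tabbing}
There is no restriction on the characteristic of $K$ or of its residue
field.

A rational function of degree at least two over $K$ always has a
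non-repelling fixed point, and so its Fatou set is never empty; see
\cite{BenBook}. B\'ezivin asked in 2001 whether the Fatou set of an
entire function on $\Cp$ can be empty. The theory was later extended to
the Berkovich affine line by Favre, Kiwi, and Trucco \cite{FKT} and by
Fan and Wang \cite{FW}. Esparza-Amador and Kiwi \cite[Section~2.2]{EK}
record B\'ezivin's question as open. They also leave open whether
{\em every} transcendental entire function on $\Cp$ has a Fatou
component which is a disk escaping to $\infty$ \cite[Section~1]{EK}.
Our main result settles both questions.

\begin{thmA}
Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded.
There is a power series $f\in\QQ[[z]]$, not a polynomial, with the
following properties at every place $v$ of $\QQ$.
\begin{enumerate}
\item[\rm a.] $f$ is entire on $\Cv$, and
$|f(z)|_v=O\bigl(|z|_v^{\psi(|z|_v)}\bigr)$ as $|z|_v\to\infty$.
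\item[\rm b.] For every disk $D\subseteq\Cv$ and every bounded set
$B\subseteq\Cv$, there is some $n\geq 1$ with $B\subseteq f^n(D)$.
\end{enumerate}
In particular, the Fatou set of $f$ is empty in $\Cp$ for every prime
$p$, and also in $\CC$.
\end{thmA}

The Berkovich Fatou set over $\Cp$ is open, and its classical points
form the set $\Fat$ \cite[Section~6]{FKT}. Since classical points are
dense, the Berkovich Fatou set of $f$ is empty too.

For general fields there is a dichotomy. We call $K$ {\em separable} if
it has a countable dense subset. The field $\Cp$ is separable, as is the
completion of an algebraic closure of $\FF_p((t))$. The completed field
of complex Puiseux series is not.

\begin{thmB}
If $K$ is separable, then for every $\psi$ as above there is a
transcendental entire function on $K$ with properties {\rm a} and
{\rm b} of Theorem~A, and hence with empty Fatou set. If $K$ is not
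separable, then the Fatou set of every entire function on $K$ is dense.
\end{thmB}

We take from \cite{BE} the plan of obtaining $f$ as a limit of
polynomials of increasing degree, attending to one disk at each step.
Each polynomial must have escaping points in every disk. Over $\CC$ it
is enough for all critical points to escape, but over $\Cp$ it is not.
For example, the critical point of $z^2+1/2$ escapes in $\CC_2$, while
the closed unit disk about a fixed point maps into itself. We therefore
carry an explicit lower bound for derivatives through the induction.
The field of definition causes a second difficulty. A zero placed on the
orbit of a given disk brings all of its Galois conjugates with it, and
each of them must be kept away from the critical orbits.

Our last result concerns the remaining question of \cite{EK}. A Fatou
component is {\em wandering} if it is not preperiodic. A wandering
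component is {\em oscillating} if the orbits of its points are unbounded
but do not tend to $\infty$. Esparza-Amador and Kiwi constructed the
first such components over $\Cp$. Their examples, like Benedetto's
polynomial wandering domains \cite{Ben}, depend on the contraction
caused by a local degree divisible by $p$. Following Trucco \cite{Tru},
they call an entire function {\em tame} if none of its local degrees on
the Berkovich line is divisible by the residue characteristic. They ask
whether a tame function can have an oscillating wandering domain.

\begin{thmC}
For every $K$, there are a tame transcendental entire function $f$ on
$K$ and a disk $U\subseteq\Fat$ such that
$$\liminf_{n\to\infty}|f^n(z)|=0
\qquad\text{and}\qquad
\limsup_{n\to\infty}|f^n(z)|=\infty$$
for all $z\in U$. The disk $U$ lies in an oscillating wandering domain.
\end{thmC}

As in \cite{Ben} and \cite{EK}, the orbit of $U$ is fixed one block at a
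time by a convergent sequence of perturbations. We bring the orbit back
from $\infty$ by means of zeros of very high multiplicity; critical
points of high order serve a similar purpose in Bishop's complex example
\cite{Bis}. Our perturbations here are made by composition. This
preserves tameness even in residue characteristic two, where one simple
critical point would destroy it.

\section{Disks, covering lemmas, and equicontinuity}
\label{sect:disks}

Convergence of entire functions will mean uniform convergence on bounded
sets. If $\phi_j\to\phi$, then $\phi_j'\to\phi'$, and
$\phi_j^n\to\phi^n$ for each $n$. For a positive integer $d$, we write
$|d|$ for its absolute value as an element of $E$. The condition
$|d|\geq 1$ is automatic in $\CC$. In $K$, it says that $d$ is not
divisible by the residue characteristic.

\begin{lemma}
\label{lem:disk}
Let $\phi$ be a nonconstant entire function on $K$, let $a\in K$, and
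let $r>0$. Write $\phi(a+u)=\sum c_iu^i$, let
$s=\max_{i\geq 1}|c_i|r^i$, and let $e$ be the largest index attaining
this maximum.
\begin{enumerate}
\item[\rm a.] $\phi$ maps $\Dbar_r(a)$ onto $\Dbar_s(\phi(a))$, and the
mapping is $e$-to-$1$, counting multiplicity.
\item[\rm b.] If $\phi$ has no zero in $D_r(a)$, then for all
$z\in D_r(a)$,
$$|\phi(z)-\phi(a)|\leq |\phi(a)|\cdot\frac{|z-a|}{r}.$$
\end{enumerate}
\end{lemma}

Part~a is a standard consequence of the Weierstrass Preparation Theorem;
see \cite[Chapter~3]{BenBook}. Under the hypothesis of part~b, applying
part~a to all smaller radii gives $|c_i|r^i\leq|\phi(a)|$ for every
$i\geq 1$, and the inequality follows.

We call $e$ the {\em degree} of $\phi$ on $\Dbar_r(a)$. It is the local
degree of $\phi$ at the Berkovich point associated with that disk. The
local degree at any other Berkovich point is the eventual value of $e$
along a decreasing sequence of disks. Thus, $\phi$ is tame if and only
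if its degree $e$ on every closed disk satisfies $|e|=1$. By part~a,
a composition of tame functions is tame.

The spherical metric on $K$ is
$$\Delta(x,y)=\frac{|x-y|}{\max\{1,|x|\}\max\{1,|y|\}}.$$
In the situation of Lemma~\ref{lem:disk}.b, we have
$\Delta(\phi(z),\phi(a))\leq|z-a|/r$. This gives the following case of
Hsia's criterion \cite{Hs}.

\begin{lemma}
\label{lem:hsia}
Let $f$ be a nonconstant entire function on $K$. If no iterate of $f$
has a zero in the disk $D$, then $D\subseteq\Fat$.
\end{lemma}

From here through Section~\ref{sect:param} we work over $E$, so that the
complex and non-archimedean cases are treated together.

\begin{lemma}
\label{lem:persist}
Let $\phi_j\to\phi$ be entire functions on $E$. Let $D$ be an open disk,
and let $B$ be a closed disk with radius in $|E^{\times}|$. If
$B\subseteq\phi(D)$, then $B\subseteq\phi_j(D)$ for all large $j$.
\end{lemma}

{\bf Proof.}
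Suppose that $E=\CC$ and that $\phi_j$ omits a value $b_j\in B$ on $D$
for infinitely many $j$. Passing to a subsequence, we may assume that
$b_j\to b\in B$. The nonconstant function $\phi-b$ has a zero in $D$,
which contradicts Hurwitz's Theorem.

If $E=K$, write $B=\Dbar_s(b)$, and pick $z_1,z_2\in D$ with
$\phi(z_1)=b$ and $|\phi(z_2)-b|=s$. For large $j$, the points
$\phi_j(z_1)$ and $\phi_j(z_2)$ lie in $B$ and are at distance $s$.
The disk $\Dbar_{|z_2-z_1|}(z_1)$ is contained in $D$. By
Lemma~\ref{lem:disk}.a, its image under $\phi_j$ is a disk containing
those two points, and hence containing $B$.
\qed

\begin{lemma}
\label{lem:power}
Let $d\geq 2$ be an integer with $|d|\geq 1$. There is some
$\eta\in(0,1/4)$ with the following property. If $\phi\in E[u]$
satisfies $\phi(1)=1$ and $|\phi(u)-u^d|\leq\eta$ on $\Dbar_{1/2}(1)$,
then $|\phi'(1)|\geq 1$, and
$$\Dbar_{\delta}(1)\subseteq\phi\bigl(\Dbar_{\delta}(1)\bigr)
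\qquad\text{for all } 0<\delta\leq\eta.$$
\end{lemma}

{\bf Proof.}
Cauchy's estimate gives $|\phi'(1)-d|\leq 2\eta<1/2$, so that
$|\phi'(1)|\geq 1$. If $E=K$, the inclusion now follows from
Lemma~\ref{lem:disk}.a.

If $E=\CC$, choose $\eta$ so that $|u^d-1|\geq\frac32|u-1|$ whenever
$|u-1|\leq\eta$. Let $b\in\Dbar_{\delta}(1)$. On the circle
$|u-1|=\delta$, the Schwarz Lemma gives
$$|(\phi(u)-b)-(u^d-1)|\leq 2\eta\delta+\delta<|u^d-1|.$$
By Rouch\'e's Theorem, $\phi-b$ has a zero inside that circle.
\qed

\section{Expanding polynomials}
\label{sect:expand}

Let $f\in E[z]$ have degree $d\geq 2$. A point {\em escapes} if its orbit
under $f$ tends to $\infty$. We call $R>0$ an {\em escape radius} for $f$
if $|f(z)|\geq 2|z|$ whenever $|z|\geq R$. Every large $R$ is an escape
radius, and the set of escaping points is open. For an escape radius
$R$, note that $|f^n(z)|\leq R$ implies $|f^i(z)|\leq R$ for all
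$0\leq i\leq n$.

We say that $f$ is {\em expanding} if $|d|\geq 1$ and there are an escape
radius $R$ and integers $1\leq N\leq L$ such that
\begin{equation}
\label{eq:expand}
|(f^N)'(z)|\geq 2
\qquad\text{whenever}\qquad |f^L(z)|\leq R.
\end{equation}

\begin{lemma}
\label{lem:expand}
Let $f\in E[z]$ be expanding, of degree $d$.
\begin{enumerate}
\item[\rm a.] Every critical point of $f$ escapes, and every disk
contains an escaping point.
\item[\rm b.] For every sufficiently large $R$, there are integers
$1\leq N\leq L$ such that every entire function $g$ sufficiently close
to $f$ satisfies
$$|(g^N)'(z)|\geq 2
\qquad\text{whenever}\qquad |z|\leq R \text{ and } |g^L(z)|\leq R.$$
\item[\rm c.] Every polynomial of degree $d$ sufficiently close to $f$
is expanding.
\end{enumerate}
\end{lemma}

{\bf Proof.}
Let $R_0,N_0,L_0$ be constants for which \eqref{eq:expand} holds.
If $z$ does not escape, then its orbit stays in $\Dbar_{R_0}(0)$, and so
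$|(f^{jN_0})'(z)|\geq 2^j$ for all $j$. Hence $z$ is not critical.
On a disk of non-escaping points the iterates would be uniformly
bounded, and this growth would violate Cauchy's estimate. That proves~a.

Given $R\geq R_0$, choose $j\geq 0$ with $2^jR_0>R+1$. Set $N=2N_0$ and
$L=L_0+N_0+j$. If $|f^L(z)|\leq R+1$, then $|f^{L_0+N_0}(z)|\leq R_0$.
Applying \eqref{eq:expand} at $z$ and at $f^{N_0}(z)$ gives
$|(f^N)'(z)|\geq 4$. Thus, part~b holds as soon as $|g^L-f^L|\leq 1$ and
$|(g^N)'-(f^N)'|\leq 2$ on $\Dbar_R(0)$.

Finally, the polynomials of degree $d$ near $f$ have a common escape
radius $R\geq R_0$, and so c follows from~b.
\qed

The next lemma will let us bring a new place into the construction
without changing the coefficients already chosen.

\begin{lemma}
\label{lem:start}
Let $f\in E[z]$ with $f(0)=1$, and let $m>\max\{1,\deg f\}$ be an integer
with $|m|\geq 1$. Then $g(z)=f(z)+cz^m$ is expanding whenever $|c|$ is
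sufficiently large.
\end{lemma}

{\bf Proof.}
For $|z|\geq 1/4$ we have $|f(z)|\leq C|z|^m$, with $C$ independent of
$c$. Hence $1/4$ is an escape radius for $g$ when $|c|$ is large.
Suppose that $|g(z)|\leq 1/4$. Then $|z|\leq 1/4$, so that $|cz^m|$ is
bounded independently of $c$. Thus $z\to 0$ uniformly as $|c|\to\infty$.
For large $|c|$, it follows that $|f(z)|\geq 3/4$ and $|cz^m|\geq 1/2$.
Therefore
$$|g'(z)|\geq\frac{1}{2|z|}-|f'(z)|\geq 2,$$
which is \eqref{eq:expand} with $N=L=1$.
\qed

\section{Iterates of the perturbed polynomial}
\label{sect:iter}

Fix an expanding polynomial $f\in E[z]$ of degree $d$. Fix also a
nonconstant polynomial $h\in E[z]$ with simple roots, such that $h(0)=1$
and $|d+\deg h|\geq 1$. Let $\Omega$ be the set of roots of $h$.
For $\tau\in E^{\times}$, define
\begin{equation}
\label{eq:gdef}
g(z)=g_{\tau}(z)=f(z)\,h(z/\tau),
\qquad\text{and}\qquad T=|\tau|.
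\end{equation}
Then $g\to f$ as $T\to\infty$. All asymptotic notation in this section
refers to that limit, and it is uniform in $z$ and $\tau$.

For $R\leq|z|\leq 2T^{3/4}$ and $|u-1|\leq 1/2$, we have
$$\frac{g(z)}{f(z)}=1+O(T^{-1/4})
\qquad\text{and}\qquad
\frac{g(uz)}{g(z)}=u^d+O(R^{-1})+O(T^{-1/4}),$$
with constants independent of $R$, provided $R$ is large. Let $\eta$ be
as in Lemma~\ref{lem:power}, and apply that lemma to
$\phi(u)=g(uz)/g(z)$. We may then fix an escape radius $R$ for $f$ so
large that Lemma~\ref{lem:expand}.b applies, and so that the following
holds for all large $T$. If $R\leq|z|\leq 2T^{3/4}$, then
\begin{equation}
\label{eq:middle}
|g(z)|\geq 2|z|,\qquad |g'(z)|\geq 2,
\end{equation}
and
\begin{equation}
\label{eq:relcover}
\Dbar_{\delta|g(z)|}(g(z))\subseteq g\bigl(\Dbar_{\delta|z|}(z)\bigr)
\qquad\text{for all } 0<\delta\leq\eta.
\end{equation}
Let $N$ and $L$ be the integers given by Lemma~\ref{lem:expand}.b for
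this $R$. Fix $A\geq 1$ such that $|h(u)|\geq 1$ for $|u|\geq A$.
Then $AT$ is an escape radius for $g$ when $T$ is large.

\begin{lemma}
\label{lem:high}
If $|z|>T^{2/3}$ and $|g(z)|\leq AT$, then $z/\tau=\omega+o(1)$ for some
$\omega\in\Omega$. Moreover, $|g'(z)|\geq 2T^{1/2}$ when $T$ is large.
\end{lemma}

{\bf Proof.}
Write $u=z/\tau$. Since $|f(z)|$ is at least a constant times $T^{4/3}$,
we have $|h(u)|=O(T^{-1/3})$. Hence $u=\omega+o(1)$ for some
$\omega\in\Omega$. As $\omega\neq 0$, we get $|z|\asymp T$ and
$|f(z)|\asymp T^d$, and therefore $|h(u)|=O(T^{1-d})$. Now
$$g'(z)=f'(z)h(u)+\tau^{-1}f(z)h'(u).$$
The first term is bounded. The second has absolute value
$\asymp T^{d-1}$, because $h'(\omega)\neq 0$.
\qed

For a point $x$ which escapes under $f$, let $n(x,T)$ be the least
$n\geq 0$ with $|f^n(x)|>T^{3/4}$. Escaping orbits grow doubly
exponentially, and so $n(x,T)=O(\log\log T)$ for fixed $x$.

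\begin{lemma}
\label{lem:shadow}
Let $x$ escape under $f$, and let $0<\theta\leq 1/4$. For large $T$,
if $|z-x|\leq T^{-\theta}$, then
$$|g^i(z)-f^i(x)|\leq T^{-\theta/2}\max\{1,|f^i(x)|\}
\qquad\text{for all } 0\leq i\leq n(x,T).$$
\end{lemma}

{\bf Proof.}
Write $\langle y\rangle=\max\{1,|y|\}$. Suppose that $|y|\leq T^{3/4}$
and $|w-y|\leq\eps\langle y\rangle$, where $T^{-1/4}\leq\eps\leq 1$.
Then
$$|f(w)-f(y)|=O(\eps\langle y\rangle^d)
\qquad\text{and}\qquad
|g(w)-f(w)|=O(T^{-1/4}\langle y\rangle^d).$$
Since $\langle y\rangle^d=O(\langle f(y)\rangle)$, there is a constant
$C\geq 1$ such that
$$|g(w)-f(y)|\leq C\eps\langle f(y)\rangle.$$
The quantity $C^{n(x,T)}$ is bounded by a power of $\log T$, and so
$C^{n(x,T)}T^{-\theta}\leq T^{-\theta/2}$ for large $T$. The lemma
follows by induction on $i$, taking $\eps=C^iT^{-\theta}$.
\qed

Given $\kappa>0$, we say that $\tau$ is {\em $\kappa$-separated} if
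$$|f^n(c)-\tau\omega|\geq\kappa T$$
for every critical point $c$ of $f$, every $n\geq 0$, and every
$\omega\in\Omega$.

\begin{lemma}
\label{lem:inherit}
Fix $\kappa>0$. If $\tau$ is $\kappa$-separated and $T$ is sufficiently
large, then $g_{\tau}$ is expanding.
\end{lemma}

{\bf Proof.}
Set $\theta=1/(4dL)$ and $\nu=1+\max_c n(c,T)$, where $c$ runs over the
critical points of $f$. These points escape, by
Lemma~\ref{lem:expand}.a. Call $z$ {\em slow} if $|g^{\nu}(z)|\leq AT$.

We claim that a slow point $z$ satisfies $|z-c|>T^{-\theta}$ for every
such $c$. Suppose not, and write $n=n(c,T)$ and $w=g^n(z)$. By
Lemma~\ref{lem:shadow}, we have $w=f^n(c)(1+o(1))$, so that
$|w|>T^{2/3}$. Because $z$ is slow, $|g(w)|\leq AT$.
Lemma~\ref{lem:high} then gives $f^n(c)/\tau=\omega+o(1)$ for some
$\omega\in\Omega$. This contradicts separation, and the claim holds.

The polynomial $f'$ has degree $d-1$, and $g'-f'=O(T^{-1})$ on
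$\Dbar_R(0)$. Factoring $f'$, we conclude that for large $T$,
\begin{equation}
\label{eq:slow}
|g'(z)|\geq T^{-\theta d}
\qquad\text{if $z$ is slow and } |z|\leq R.
\end{equation}

Now let $n\geq 1$, and suppose that $|g^{n+\nu}(z)|\leq AT$. Then the
points $z_i=g^i(z)$, for $0\leq i<n$, are all slow. Call $z_i$ {\em low}
if $|z_i|\leq R$, {\em middle} if $R<|z_i|\leq T^{2/3}$, and {\em high}
otherwise. We estimate the contribution of each kind to
$|(g^n)'(z)|=\prod|g'(z_i)|$.

A middle point contributes at least $2$, by \eqref{eq:middle}. A high
point contributes at least $2T^{1/2}$, by Lemma~\ref{lem:high}.
Consider a maximal run of $\ell$ consecutive low points. As long as more
than $L$ points of the run remain, Lemma~\ref{lem:expand}.b shows that
the first $N$ of them together contribute at least $2$; remove those and
repeat. At most $L$ points are left at the end, and \eqref{eq:slow}
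applies to each. Hence the run contributes at least
$$2^{(\ell-L)/N}\,T^{-\theta dL}
=2^{(\ell-L)/N}\,T^{-1/4}\geq 2^{\ell/N}\,T^{-1/2}.$$

By \eqref{eq:middle}, a middle point is never followed by a low one.
Every maximal low run which does not begin at $z_0$ is therefore
immediately preceded by a high point, which makes up for the factor
$T^{-1/2}$. Thus
$$|(g^n)'(z)|\geq T^{-1/2}\,2^{n/N}.$$
The lower bounds imposed on $T$ did not depend on $n$, and so we may
choose $n$ to make the right side at least $2$. Then \eqref{eq:expand}
holds for $g$, with $(AT,n,n+\nu)$ in place of $(R,N,L)$.
\qed

\begin{remark}
The radius $T^{-\theta}$ is small enough that a point so close to a
critical point follows the critical orbit past the new zeros and
escapes. It is also large enough that the derivative lost by any other
orbit is recovered in one visit to a new zero. The argument uses no
univalent inverse branches, which is why it is insensitive to the
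residue characteristic.
\end{remark}

\begin{lemma}
\label{lem:cover}
Let $D$ be an open disk, let $x\in D$ escape under $f$, let
$\omega\in\Omega$, and let $B\subseteq E$ be bounded. There is some
$\delta\in(0,1/16)$ such that for all large $T$, if
$$|\tau\omega-f^n(x)|\leq\delta|f^n(x)|$$
for some $n\geq 0$, then $B\subseteq g^{n+1}(D)$.
\end{lemma}

{\bf Proof.}
Write $x_i=f^i(x)$ and $y_i=g^i(x)$. Fix $j$ with $|x_j|>2R$. The open
set $f^j(D)$ contains a closed disk about $x_j$ with radius in
$|E^{\times}|$, and $y_j\to x_j$. By Lemma~\ref{lem:persist}, there is
some $\delta\in(0,\eta/4]$ such that for all large $T$,
$$\Dbar_{4\delta|y_j|}(y_j)\subseteq g^j(D).$$

Let $n$ be as in the statement. Then $|x_n|\asymp T$ and
$|x_{n-1}|\asymp T^{1/d}$, so that $n=n(x,T)>j$ for large $T$. By
Lemma~\ref{lem:shadow}, we have $R\leq|y_i|\leq 2T^{3/4}$ for
$j\leq i<n$, and $y_n=x_n(1+o(1))$. Repeated use of \eqref{eq:relcover}
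gives
$$\Dbar_{\delta|\tau\omega|}(\tau\omega)
\subseteq\Dbar_{4\delta|y_n|}(y_n)\subseteq g^n(D).$$

Finally, let $b\in B$. The polynomial $Q(u)=\tau^{-d}(g(\tau u)-b)$ has
degree and leading coefficient independent of $\tau$ and $b$, while
$Q(\omega)=-b\tau^{-d}\to 0$. Hence $Q$ has a root $\omega+o(1)$,
uniformly in $b$. For large $T$, then, $g$ takes the value $b$ on
$\Dbar_{\delta|\tau\omega|}(\tau\omega)$.
\qed

\section{Placing the new zeros}
\label{sect:param}

We now choose $h$ and $\tau$ over a given subfield so that
Lemmas~\ref{lem:inherit} and~\ref{lem:cover} both apply. Let $(E_0,E)$
be one of the pairs $(K,K)$, $(\Qp,\Cp)$, or $(\RR,\CC)$.

\begin{lemma}
\label{lem:step}
Let $f\in E_0[z]$ be expanding, of degree $d$. Let $D\subseteq E$ be an
open disk, and let $B\subseteq E$ be bounded. Then for every
sufficiently large integer $m$ with $|m|\geq 1$, and for every $\eps>0$,
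there is an expanding polynomial
$$g(z)=f(z)+a_{d+1}z^{d+1}+\cdots+a_mz^m\in E_0[z]$$
of degree $m$, with all $|a_i|<\eps$, such that $B\subseteq g^n(D)$ for
some $n\geq 1$.
\end{lemma}

{\bf Proof.}
The escaping points of $f$ form a dense open set, by
Lemma~\ref{lem:expand}.a. We may therefore pick an escaping point
$x\in D$ which is algebraic over $E_0$. There are
$\sigma_n\in E_0^{\times}$ and a nonzero $\omega\in E_0(x)$ such that
\begin{equation}
\label{eq:direction}
f^n(x)/\sigma_n\to\omega
\end{equation}
as $n\to\infty$ along some subsequence. Indeed, if $E_0=E$, take
$\sigma_n=f^n(x)$. Otherwise $E_0(x)$ is locally compact, and we may
choose $\sigma_n$ so that $|f^n(x)/\sigma_n|$ is bounded away from $0$
and $\infty$. From now on, $n$ belongs to this subsequence.

We first construct $h$. The minimal polynomial $q$ of $\omega$ over
$E_0$ has simple nonzero roots. Pick an integer $b>d$ which is nonzero
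in $E_0$, and a polynomial $q_1\in E_0[z]$ of degree less than $b$ with
$qq_1\equiv 1\pmod{z^b}$. Let $m>d+b+\deg q$ with $|m|\geq 1$, write
$s=m-d-\deg q$, and set
$$h(z)=q(z)\bigl(q_1(z)+tz^b+z^s\bigr),\qquad t\in E_0.$$
Then $\deg h=m-d$, and $h\equiv 1\pmod{z^{d+1}}$. The roots of the second
factor are the solutions of $\chi(z)=t$, where
$\chi(z)=-z^{-b}(q_1(z)+z^s)$. Since $\chi$ has a pole of order exactly
$b$ at $0$, its derivative is not identically zero. Choose $t$ to be
neither a critical value of $\chi$ nor the value of $\chi$ at a root of
$q$; this excludes only finitely many values. Then $h$ has simple roots,
and its set of roots $\Omega$ contains $\omega$.

Next we choose $\tau$. Let $\delta$ be given by Lemma~\ref{lem:cover}.
Because $E_0$ is not discrete and $0\notin\Omega$, there are
$u_1,\ldots,u_d\in E_0$ with $|u_i-1|\leq\delta/2$ such that the finite
sets $u_1\Omega,\ldots,u_d\Omega$ are pairwise disjoint. Choose
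$\kappa>0$ so that these sets are at distance more than $2\kappa$ from
one another and from $0$.

Say that a critical point $c$ of $f$ {\em spoils} the index $i$ if
$f^j(c)/\sigma_n$ lies within distance $\kappa$ of $u_i\Omega$ for some
$j\geq 0$. In that case $|f^j(c)|\asymp|\sigma_n|$, and all later
iterates of $c$ have absolute value at least a constant times
$|\sigma_n|^d$. For large $n$, then, each $c$ spoils at most one index.
There are at most $d-1$ critical points, and so some index $i$ is not
spoiled. Set $\tau=u_i\sigma_n\in E_0$.

Since $|u_i|\leq 2$, this $\tau$ is $(\kappa/2)$-separated. By
\eqref{eq:direction}, we also have
$|\tau\omega-f^n(x)|\leq\delta|f^n(x)|$ for large $n$. As
$|\tau|\to\infty$, Lemmas~\ref{lem:inherit} and~\ref{lem:cover} show that
$g=g_{\tau}$ is expanding and that $B\subseteq g^{n+1}(D)$ for large $n$.
Finally, $g$ has degree $m$, it is congruent to $f$ modulo $z^{d+1}$,
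and the coefficients of $g-f$ tend to $0$ as $n\to\infty$.
\qed

\section{Proof of Theorems A and B}

We prove Theorem~A and the first statement of Theorem~B together.
For Theorem~A, let $k=\QQ$, list the places of $\QQ$ as
$v_1,v_2,\ldots$, and let $S_j=\{v_1,\ldots,v_j\}$. Write $k_v=\QQ_v$
and $E_v=\Cv$. For Theorem~B, let $k=K$ be separable, and let $S_j$
consist of the given absolute value $v$ for every $j\geq 1$. Write
$k_v=E_v=K$. In both cases, $S_0=\emptyset$.

\subsection{Auxiliary open sets}
Each $E_v$ is separable. Choose open disks $D_{v,1},D_{v,2},\ldots$
which form a base for its topology, with each disk listed infinitely
often. Let $B_{v,j}$ be a closed disk about $0$ whose radius lies in
$|E_v^{\times}|$ and is at least $j$.

For a power series $\phi=\sum a_iz^i\in E_v[[z]]$, define
$$\|\phi\|_v=\sup_{r\geq 1}\; r^{-\psi(r)}\sum_{i\geq 0}|a_i|_v\,r^i,$$
and let $X_v$ be the space of series of finite norm. Because
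$\psi(r)\to\infty$, this space contains all polynomials. Its elements
are entire and satisfy the growth bound of Theorem~A. Convergence in
$X_v$ implies uniform convergence on bounded sets. By
Lemma~\ref{lem:persist}, then,
$$Y_{v,j}=\{\phi\in X_v : B_{v,j}\subseteq\phi^n(D_{v,j})
\text{ for some } n\geq 1\}$$
is open in $X_v$.

\subsection{Choosing the coefficients}
Set $f_0=1$, $d_0=0$, and $\eps_0=1$. For each $j\geq 1$, we will find
$f_j\in k[z]$ of degree $d_j>d_{j-1}$ such that
\begin{enumerate}
\item[(i)] $f_j\equiv f_{j-1}\pmod{z^{d_{j-1}+1}}$;
\item[(ii)] $f_j$ is expanding over $E_v$ for every $v\in S_j$;
\item[(iii)] $\|f_j-f_{j-1}\|_v<\eps_{j-1}$ and $f_j\in Y_{v,j}$ for
every $v\in S_{j-1}$.
\end{enumerate}
Having found $f_j$, we pick $\eps_j\in(0,\eps_{j-1}/2]$ so small that
\begin{equation}
\label{eq:ball}
\{\phi\in X_v:\|\phi-f_j\|_v\leq 2\eps_j\}\subseteq Y_{v,j}
\qquad\text{for every } v\in S_{j-1}.
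\end{equation}

Suppose that $f_{j-1}$ and $\eps_{j-1}$ are given, and write $d=d_{j-1}$.
Choose an integer $m>\max\{1,d\}$ with $|m|_v\geq 1$ for all $v\in S_j$.
We take $m$ large enough for Lemma~\ref{lem:step} to apply to $f_{j-1}$,
$D_{v,j}$, and $B_{v,j}$ at every $v\in S_{j-1}$. For $v\in S_j$, let
$W_v\subseteq k_v^{m-d}$ be the set of tuples $(a_{d+1},\ldots,a_m)$,
with $a_m\neq 0$, for which
$$f_{j-1}(z)+a_{d+1}z^{d+1}+\cdots+a_mz^m$$
satisfies the conditions imposed at $v$ by (ii) and~(iii).

Each $W_v$ is open, by Lemma~\ref{lem:expand}.c and the openness of
$Y_{v,j}$. If $v\in S_{j-1}$, then $W_v$ is nonempty by
Lemma~\ref{lem:step}. If $v\in S_j\setminus S_{j-1}$, then $W_v$ is
nonempty by Lemma~\ref{lem:start}, since $f_{j-1}(0)=1$. By the Weak
Approximation Theorem, $k$ is dense in $\prod_{v\in S_j}k_v$. Hence some
tuple in $k^{m-d}$ lies in every $W_v$. That tuple defines $f_j$, and
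the induction is complete.

\subsection{Passing to the limit}
By (i), the $f_j$ are truncations of a single power series $f\in k[[z]]$.
It is not a polynomial, because the degrees $d_j$ increase.
If $v\in S_{j-1}$, then (iii) gives
$$\|f-f_j\|_v\leq\sum_{i\geq j}\eps_i\leq 2\eps_j.$$
Thus $f\in X_v$, which is property~a. By \eqref{eq:ball}, we also have
$f\in Y_{v,j}$ for all large $j$. Given a disk $D$ and a bounded set $B$
in $E_v$, there are arbitrarily large $j$ with $D_{v,j}\subseteq D$ and
$B\subseteq B_{v,j}$. Property~b follows.

In particular, every disk has a forward image containing both $0$ and
$1$. The iterates of $f$ are therefore not equicontinuous at any point,
and $\Fat=\emptyset$.

\subsection{Fields which are not separable}
Suppose now that $K$ is not separable, and let $f$ be entire on $K$.
We may assume that $f$ is nonconstant. By Lemma~\ref{lem:disk}.a, the set
$Z=\bigcup_{n\geq 0}f^{-n}(0)$ is countable. No disk is separable,
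because $K$ is a countable union of affine images of any one disk.
Hence the closure of $Z$ has empty interior. Its complement is contained
in $\Fat$ by Lemma~\ref{lem:hsia}, and so $\Fat$ is dense.
\qed

\begin{remark}
For the function of Theorem~A, the set $Z$ does not grow when $\Cp$ is
replaced by a larger field $K$. A proper closed subfield has empty
interior. The same power series therefore has empty Fatou set in $\Cp$
and dense Fatou set in every strictly larger $K$.
\end{remark}

\section{Proof of Theorem C}

We will obtain $f$ by composing infinitely many tame polynomials, each
close to the identity on a large disk. At the same time we will choose
closed disks $U_0,U_1,\ldots$, none containing $0$, such that
$f(U_i)\subseteq U_{i+1}$.

\subsection{Auxiliary polynomials}
Fix $\lambda\in K$ with $|\lambda|>1$. Fix $\ell\in\{2,3\}$ with
$|\ell|=1$, and let $\zeta\in K$ be a primitive $\ell$-th root of unity,
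so that $|1-\zeta|=1$. For a positive integer $m$ with $|m|=1$, define
$$H_m(u)=\frac{1-\bigl(\zeta+(1-\zeta)(1-u)^m\bigr)^{\ell}}
{\ell m(1-\zeta)}.$$

\begin{lemma}
\label{lem:H}
The polynomial $H_m$ is tame. Moreover,
$$|H_m(u)-u|\leq|u|^2 \quad\text{if } |u|\leq 1,
\qquad\text{and}\qquad
|H_m(u)|=|1-u|^m \quad\text{if } |1-u|<1.$$
\end{lemma}

{\bf Proof.}
If $|e|=1$, then $u\mapsto u^e$ has degree $e$ on every closed disk
containing $0$, and degree $1$ on every other closed disk. Hence it is
tame. As $H_m$ is a composition of two such maps with affine maps, it is
tame as well. The first estimate holds because $H_m(0)=0$, $H_m'(0)=1$,
and all coefficients of $H_m$ have absolute value at most $1$. For the
second, write
$$\zeta+(1-\zeta)(1-u)^m=\zeta(1+t),
\qquad\text{where } |t|=|1-u|^m<1,$$
and note that $|1-(1+t)^{\ell}|=|t|$.
\qed

For a nonzero polynomial $\phi=\sum_{i\geq 1}c_iz^i$, let
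$M_{\phi}(r)=\max_i|c_i|r^i$. By Lemma~\ref{lem:disk}.a, this is the
radius of $\phi(\Dbar_r(0))$, and so
$M_{\phi_1\circ\phi_2}=M_{\phi_1}\circ M_{\phi_2}$. Call $r>0$ a
{\em corner} if the maximum is attained by more than one index. There
are finitely many corners, and they are determined by the function
$M_{\phi}$. Call $r$ {\em free} for $\phi$ if none of its iterates
$M_{\phi}^i(r)$, for $i\geq 0$, is a corner.

If $c_1=\lambda$, then $M_{\phi}$ is strictly increasing and
$M_{\phi}(r)\geq|\lambda|r$. In that case the radii which are not free
can accumulate only at $0$.

If $|y|>0$ is not a corner, then $|\phi(z)|=M_{\phi}(|y|)$ whenever
$|z|=|y|$. Hence $\phi$ has no zero in $D_{|y|}(y)$, and
Lemma~\ref{lem:disk}.b gives
\begin{equation}
\label{eq:free}
\phi\bigl(\Dbar_{\rho|y|}(y)\bigr)\subseteq\Dbar_{\rho|\phi(y)|}(\phi(y))
\qquad\text{for all } 0<\rho<1.
\end{equation}

\subsection{Choosing the orbit}
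At stage $j\geq 0$ we will have a tame polynomial
$f_j(z)=\lambda z+\cdots$ of degree at least two, and closed disks
$U_0,\ldots,U_{n_j}$ not containing $0$, such that
\begin{equation}
\label{eq:chain}
f_j(U_i)\subseteq U_{i+1}\qquad\text{for all } 0\leq i<n_j.
\end{equation}
The last disk will have the form $U_{n_j}=\Dbar_{\rho|y|}(y)$, where
$0<\rho<1$ and $|y|$ is free for $f_j$. To begin, take
$f_0=\lambda H_1$, $n_0=0$, and any disk $U_0$ of that form.

Suppose that stage $j$ is complete, and write $y_i=f_j^i(y)$. The
sequence $|y_i|$ increases to $\infty$, and $|y_{i-1}|/|y_i|\to 0$.
Choose $s\geq j+1$ so that $\Dbar_s(0)$ contains $U_0,\ldots,U_{n_j}$.
Choose a positive $\eps\leq 1/(j+1)$ smaller than the radii of all those
disks. Now fix $N\geq 2$ so large that, with $T=|y_N|$,
\begin{equation}
\label{eq:Nchoice}
j+1\leq|y_{N-1}|\leq\rho T
\qquad\text{and}\qquad
M_{f_j}(s)^2\leq\eps T.
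\end{equation}
Pick $\delta_0\in(\rho,1)$, and then pick a positive integer $m$ with
$|m|=1$ and $T\delta_0^m\leq 1/(j+1)$. For $\tau\in K$ with $|\tau|=T$,
set
$$P(w)=\tau H_m(w/\tau),\qquad\text{and}\qquad f_{j+1}=P\circ f_j.$$
Then $f_{j+1}(z)=\lambda z+\cdots$ is tame, and the function
$M_{f_{j+1}}$ does not depend on the choice of $\tau$. Because
$|K^{\times}|$ is dense in $(0,\infty)$, there is some
$\delta\in(\rho,\delta_0)\cap|K^{\times}|$ such that $T\delta^m$ is free
for $f_{j+1}$. We choose $\tau$ so that
$$|1-y_N/\tau|=\delta.$$
Let $y'=P(y_N)$. By Lemma~\ref{lem:H}, we have $|y'|=T\delta^m$. Set
$n_{j+1}=n_j+N$, and define
$$U_{n_j+i}=\Dbar_{\rho|y_i|}(y_i)\quad\text{for } 1\leq i<N,
\qquad\text{and}\qquad
U_{n_{j+1}}=\Dbar_{(\rho/\delta)|y'|}(y').$$
The last disk has the required form, since $\rho/\delta<1$.

It remains to check \eqref{eq:chain} for $f_{j+1}$. By
Lemma~\ref{lem:H}, we have $|P(w)-w|\leq|w|^2/T$ for $|w|\leq T$.
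Together with \eqref{eq:Nchoice}, this gives
\begin{equation}
\label{eq:close}
|f_{j+1}(z)-f_j(z)|\leq\eps\qquad\text{for all } z\in\Dbar_s(0).
\end{equation}
Hence the inclusions with $i<n_j$ persist. The same bound shows that $P$
maps $\Dbar_{\rho|y_i|}(y_i)$ into itself for $1\leq i<N$. By
\eqref{eq:free}, all the new inclusions except the last follow.

For the last one, \eqref{eq:free} shows that $f_j$ maps $U_{n_{j+1}-1}$
into $\Dbar_{\rho T}(y_N)$. Every $w\in D_{\delta T}(y_N)$ satisfies
$|1-w/\tau|=\delta$, and so $P$ has no zero in that larger disk. By
Lemma~\ref{lem:disk}.b, then, $P$ maps $\Dbar_{\rho T}(y_N)$ into
$U_{n_{j+1}}$. This completes stage $j+1$.

\subsection{The limit function}
By \eqref{eq:close} and the ultrametric inequality, the $f_j$ converge
to an entire function $f(z)=\lambda z+\cdots$. On any closed disk, $f$
has the same degree as $f_j$ once the supremum of $|f-f_j|$ there is
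smaller than the radius of the image under $f$. Hence $f$ is tame.

By \eqref{eq:chain}, we have $f(U_i)\subseteq U_{i+1}$ for all $i$.
Let $U=U_0$. No iterate of $f$ vanishes on $U$, and so $U\subseteq\Fat$
by Lemma~\ref{lem:hsia}. The absolute value is constant on each $U_i$;
call it $r_i$. By construction,
$$r_{n_{j+1}-1}\geq j+1
\qquad\text{and}\qquad
r_{n_{j+1}}\leq\frac{1}{j+1}.$$
This gives the two limits in the Theorem. It also shows that $f$ is not
a polynomial, since an unbounded orbit of a polynomial tends to $\infty$.

Finally, suppose that a disk $V\subseteq\Fat$ meets both $f^n(U)$ and
$f^{n+q}(U)$, where $q\geq 1$. The repelling fixed point $0$ lies in
$\Jul$, and $f(\Fat)\subseteq\Fat$ because $f$ is open. Hence each
$f^i(V)$ is a disk not containing $0$. It follows that
$r_{n+i}=r_{n+q+i}$ for all $i\geq 0$, which is impossible because
$\{r_i\}$ is unbounded. The forward images of $U$ therefore lie in
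distinct maximal disks of $\Fat$; that is, $U$ wanders.

The same conclusion holds for the Berkovich Fatou components used in
\cite{EK}. Every such component of a transcendental entire function is
bounded \cite[Theorem~6.5]{FKT}. A component containing a point with
unbounded orbit therefore cannot be preperiodic.
\qed

\end{document}
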